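# Rigidity and image of the map from mapping class groups to automorphism groups of free groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wahl proved that the natural map $f\colon \mathbb Z\times B\Gamma_\infty^+\to \mathbb Z\times B\mathrm{Aut}_\infty^+$ is an infinite loop map. We show that the infinite loop maps between these spaces form an infinite cyclic group generated by $f$. We then determine the image of $f$ on all homotopy groups and its kernel in mod 2 cohomology. The map is onto on $\pi_n$, $n\ge1$, unless $n\equiv\pm1 \pmod 8$, when the cokernel has order 2. The kernel in mod 2 cohomology is generated by the odd Stiefel–Whitney classes. We also show that the 2-primary space $\operatorname{Cok}J$ is a direct factor of $B\Gamma_\infty^+$.

## 1. Introduction

The action of the mapping class group on the fundamental group gives homomorphisms $\Gamma_{g,1}\to\mathrm{Aut}(F_{2g})$. They induce a map
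$$f\colon \mathbb Z\times B\Gamma_\infty^+\longrightarrow \mathbb Z\times B\mathrm{Aut}_\infty^+$$
which is multiplication by 2 on components.

### Previous results

Wahl [W] proved that $f$ is an infinite loop map. The source is $\Omega^\infty\mathbb{CP}^\infty_{-1}$ by Madsen–Weiss [MW], and Galatius [G2] later identified the target with $QS^0$. Thus $\pi_nB\mathrm{Aut}_\infty^+$ is the stable stem $\pi_n^s$ for $n\geq1$.

Galatius's theorem, combined with the work of Dwyer–Weiss–Williams [DWW] and Tillmann [T2], identifies the underlying map of $f$ with a Becker–Gottlieb Euler characteristic. It also shows that **$f$ has a section after inverting 2**.

That section comes from the Euler characteristic of $S^2$. Similar transfer arguments split unoriented Madsen–Tillmann spectra at 2 [KZ]. They do not split $f$ at 2, because closed oriented surfaces have even Euler characteristic.

At the prime 2, Galatius [G1] computed $H_*(\Gamma_\infty;\mathbb F_2)$. The homotopy groups of $\mathbb{CP}^\infty_{-1}$ and the associated circle transfer have been computed in a finite range of degrees [Mu, Ro, E].

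### New results

By a homotopy class of infinite loop maps we mean a homotopy class of maps of the associated connective spectra.

**Theorem A.** *The group of homotopy classes of infinite loop maps $\mathbb Z\times B\Gamma_\infty^+\to\mathbb Z\times B\mathrm{Aut}_\infty^+$ is infinite cyclic, generated by Wahl's map. Such a map is determined by its effect on $\pi_0$. In particular, $f$ is induced by a unique homotopy class of maps of spectra.*

Let $d\colon\pi_n^s\to\pi_nKO$ be the unit map and $e_{\mathbb R}$ Adams's real $e$-invariant. For $n\equiv7\pmod 8$, the image of $e_{\mathbb R}$ is cyclic of even order.

**Theorem B.** *Let $n\ge1$ and consider $f_*\colon\pi_nB\Gamma_\infty^+\to\pi_nB\mathrm{Aut}_\infty^+=\pi_n^s$.*

1. *If $n\equiv3,4,5,6\pmod 8$, then $f_*$ is split surjective.*
2. *If $n\equiv0,2\pmod 8$, then $f_*$ is surjective but not split.*
3. *If $n\equiv1\pmod 8$, the image is the index 2 subgroup $\ker d$.*
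4. *If $n\equiv7\pmod 8$, the image is the index 2 subgroup $e_{\mathbb R}^{-1}(2\operatorname{im}e_{\mathbb R})$.*

Recall Sullivan's decomposition $Q_0S^0\simeq J\times C\times W$. Here $J$ and $C=\operatorname{Cok}J$ are the 2-primary image-of-$J$ and cokernel-of-$J$ spaces, and $W=(Q_0S^0)[\frac12]$. The known splitting concerns the factor $W$.

**Theorem C.** *The composite $B\Gamma_\infty^+\xrightarrow{f}Q_0S^0\to C\times W$ has a homotopy section. If $F$ is its homotopy fibre, then*
$$B\Gamma_\infty^+\simeq F\times C\times W.$$
*Moreover, $C$ is a homotopy retract of $Q(BSO(3))$.*

Let $w_i\in H^i(\mathrm{Aut}_\infty;\mathbb F_2)$ be the Stiefel–Whitney classes of the representations $H_1(F_n;\mathbb R)$.

**Theorem D.** *The kernel of $f^*\colon H^*(\mathrm{Aut}_\infty;\mathbb F_2)\to H^*(\Gamma_\infty;\mathbb F_2)$ is the ideal $(w_1,w_3,w_5,\dots)$.*

To my knowledge these theorems are new, apart from the odd-primary and low-degree cases described above.

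The main step is Theorem C. Tornehave and Bouc found generators for the relations among permutation representations of finite 2-groups. We show that all these relations are generated by equivariant Euler characteristics of rotation actions on $S^2$. The Segal conjecture then converts this into a lift of $C$ to $B\Gamma_\infty^+$. The last assertion of Theorem C is an analogue of the Kahn–Priddy theorem [KP] and of Priddy's splitting of $G/O$ off $Q(BO(2))$ [P].

## 2. Results used

We write $\mathbb S$ for the sphere spectrum, $\eta\in\pi_1^s$ for the Hopf class, and $K$ for complex $K$-theory. Cohomology of spaces is unreduced unless marked with a tilde.

### 2.1. The two infinite loop spaces

Let $L$ be the tautological line bundle over $\mathbb{CP}^\infty$. Let $M=\mathbb{CP}^\infty_{-1}$ be the Thom spectrum of $-L$, and let $m\to M$ be its connective cover.

Give $\mathbb Z\times B\Gamma_\infty^+$ Tillmann's infinite loop structure [T1]. The Madsen–Tillmann map $\mathbb Z\times B\Gamma_\infty^+\to\Omega^\infty M$ is an equivalence of infinite loop spaces [MT, MW]; see [GMT, Theorems 2.2 and 2.4].

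Give $\mathbb Z\times B\mathrm{Aut}_\infty^+$ the structure induced by free products. The free group functor on finite sets is symmetric monoidal. It therefore induces an infinite loop map $QS^0\to\mathbb Z\times B\mathrm{Aut}_\infty^+$, which is an equivalence by [G2].

Wahl's theorem [W, Theorems 1.1 and 5.1] thus says that $f$ is induced by a map of spectra $m\to\mathbb S$.

### 2.2. The circle transfer

Let $\epsilon\colon\Sigma^\infty\mathbb{CP}^\infty_+\to\mathbb S$ be the collapse map. Its fibre is $P\simeq\Sigma^\infty\mathbb{CP}^\infty$, and $\Sigma^\infty\mathbb{CP}^\infty_+=\mathbb S\vee P$. There is a cofibre sequence [GMT, §2.1]
$$\mathbb S^{-2}\longrightarrow M\xrightarrow{\ \omega\ }\mathbb S\vee P\xrightarrow{\ t=(\eta,\bar t)\ }\mathbb S^{-1},\tag{1}$$
where $t$ is the circle transfer. Put $\chi=\epsilon\omega\colon M\to\mathbb S$.

By (1), $\pi_{-2}M=\mathbb Z$ and $\pi_{-1}M=0$, and $\chi$ maps $\pi_0M\cong\mathbb Z$ onto $2\mathbb Z$. The generator of $\pi_0M$ corresponding to genus 1 maps to $-2$ [GMT, §3.2].

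Up to sign, $\Sigma t$ is adjoint to
$$\Sigma(\mathbb{CP}^\infty_+)\xrightarrow{\ R\ }U\longrightarrow Q_1S^0\simeq Q_0S^0.\tag{2}$$
The second map is the complex $J$-homomorphism. The unitary map $R(z,\ell)$ is multiplication by $z$ on $\ell$ and the identity on $\ell^\perp$, so $R$ represents $L$ under Bott periodicity. See [Mu] and [GMT, §4].

### 2.3. Euler classes

For a smooth bundle $E\to B$ of closed manifolds, let $\mathrm{Eu}(E)\colon\Sigma^\infty B_+\to\mathbb S$ be the Becker–Gottlieb transfer followed by the collapse map.

If the fibres are oriented surfaces, the Pontryagin–Thom construction gives $\alpha_E\colon\Sigma^\infty B_+\to M$, and
$$\chi\circ\alpha_E=\mathrm{Eu}(E)\tag{3}$$
by the construction of the transfer [GMT, §3.2]. In particular, $\alpha_{S^2}\colon\mathbb S\to M$ satisfies $\chi\alpha_{S^2}=2$.

Let a finite group $G$ act smoothly on a closed manifold $X$, and let $A(G)$ be the Burnside ring. The equivariant Euler characteristic $\chi^G(X)\in A(G)$ is the alternating sum of the $G$-sets of cells of a $G$-CW structure. The natural map $A(G)\to\mathbb S^0(BG)$ sends $\chi^G(X)$ to $\mathrm{Eu}(EG\times_GX)$ [LMS, Chapters IV and V].

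### 2.4. Burnside rings

For a finite $p$-group $G$, the theorems of Carlsson [C] and Atiyah [At] give isomorphisms
$$A(G)\otimes\mathbb Z_p\cong(\mathbb S_p^\wedge)^0(BG),\qquad RU(G)\otimes\mathbb Z_p\cong(K_p^\wedge)^0(BG).\tag{4}$$
They commute with pullback along homomorphisms and take induction to transfer. The unit $\mathbb S\to K$ corresponds to the map $A(G)\to RU(G)$ sending a $G$-set to its permutation representation. Elements of the kernel of this map are called *Brauer relations*.

**Tornehave–Bouc theorem** ([Bo, Corollary 6.16], [BD, §5]). *Every Brauer relation of a finite 2-group is an integral combination of relations obtained, by inflation followed by induction, from subquotients $D$ of the following two types.*

* *$D=(\mathbb Z/2)^2$, with the relation $[D/1]-\sum_{|H|=2}[D/H]+2[D/D]$.*
* *$D$ dihedral of order at least 8, with the relation*
$$[D/H_1]-[D/H_2]-[D/H_1Z]+[D/H_2Z].$$
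*Here $Z$ is the centre, and $H_1,H_2$ are non-conjugate non-central subgroups of order 2.*

We also use a standard compactness principle. Let $E$ be the $p$-completion of a connective spectrum of finite type. Let $X$ be a CW complex which is the union of finite subcomplexes $X_1\subset X_2\subset\cdots$. Each $E^j(X_k)$ is a finitely generated $\mathbb Z_p$-module, hence compact. So the Milnor $\lim^1$ term vanishes, and
$$E^0(X)=\lim\nolimits_k E^0(X_k).\tag{5}$$

### 2.5. The image of $J$

We use the decomposition $Q_0S^0\simeq J\times C\times W$ of [Ma2, Chapter V, §4], and the theorem $\widetilde K^*(C)=0$ of Hodgkin–Snaith [HS]. For $n\ge1$, the summand $\pi_nJ\subset\pi_n^s$ is as follows [Ad, Ma2].

| $n \bmod 8$ | 0 | 1 | 2 | 3 | 4, 5, 6 | 7 |
|---|---|---|---|---|---|---|
| $\pi_nJ$ | $\mathbb Z/2$ | $(\mathbb Z/2)^2$ | $\mathbb Z/2$ | $\mathbb Z/8$ | $0$ | cyclic |
| generators | $\eta\rho$ | $\eta^2\rho,\ \mu$ | $\eta\mu$ | $\zeta$ | | $\rho$ |

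For $n=1$, only the generator $\mu=\eta$ occurs. The classes $\rho,\eta\rho,\eta^2\rho,\zeta$ generate the 2-primary image of the $J$-homomorphism in their degrees. The classes $d(\mu)$ and $d(\eta\mu)$ are nonzero.

Let $\mathcal J$ be the fibre of $\psi^3-1\colon KO_{(2)}\to KO_{(2)}$. Write $\partial\colon\pi_{n+1}KO_{(2)}\to\pi_n\mathcal J$ for the boundary map, and let $h\colon\mathbb S\to\mathcal J$ lift the unit.

For $k\ge1$, the group $\pi_{8k-1}\mathcal J$ is cyclic, generated by $\partial b$, where $b$ generates $\pi_{8k}KO$. In this degree $h_*$ is the 2-primary part of $e_{\mathbb R}$, and $h_*\rho$ is a generator [Ad].

## 3. Proof of Theorem A

The following is a known consequence of the Segal conjecture; compare [Ra]. We include the short proof.

**Lemma 3.1.** *For each prime $p$, the $\mathbb Z_p$-module $(\mathbb S_p^\wedge)^0(\mathbb{CP}^\infty)$ is free on $\epsilon$.*

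*Proof.* Let $x$ be a class vanishing at the base point. We must show $x=0$. The map $B(\mathbb Z/p^\infty)\to\mathbb{CP}^\infty$ is a mod $p$ homology equivalence. By (5), it suffices to show that all restrictions $x_k\in A(\mathbb Z/p^k)\otimes\mathbb Z_p$ vanish.

Let $\varphi_j\in\mathbb Z_p$ be the number of points of $x_k$ fixed by the subgroup of order $p^j$. It is independent of $k\ge j$, and $\varphi_0=0$.

For $k>j$, the difference $\varphi_j-\varphi_{j+1}$ counts points whose stabilizer has order exactly $p^j$. It is therefore divisible by $p^{k-j}$. Since $k$ is arbitrary, $\varphi_j=\varphi_{j+1}$, so all $\varphi_j$ vanish. Fixed point counts are jointly injective on $A(\mathbb Z/p^k)\otimes\mathbb Z_p$, so $x_k=0$. ∎

*Proof of Theorem A.* The negative homotopy groups of $\mathbb S_p^\wedge$ vanish. Hence (1) and Lemma 3.1 give
$$[M,\mathbb S_p^\wedge]=\mathbb Z_p\cdot\chi .$$

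The cofibre of $m\to M$ is $\Sigma^{-2}H\mathbb Z$. By Margolis and Lin [Mar, L], the function spectrum $F(H\mathbb F_p,\mathbb S)$ is zero. So is $F(H\mathbb F_p,\mathbb S_p^\wedge)$, because $p$ acts invertibly on the fibre of $\mathbb S\to\mathbb S_p^\wedge$. Thus $F(H\mathbb Z,\mathbb S_p^\wedge)$ is $p$-complete and zero mod $p$, hence zero. It follows that
$$[m,\mathbb S_p^\wedge]=\mathbb Z_p\cdot\chi .$$

The positive stable stems are finite, so the cofibre of $\mathbb S\to\prod_p\mathbb S_p^\wedge$ is $H(\widehat{\mathbb Z}/\mathbb Z)$. As $m$ is connective, $H^{-1}(m;\widehat{\mathbb Z}/\mathbb Z)=0$. Therefore
$$[m,\mathbb S]\longrightarrow\prod\nolimits_p[m,\mathbb S_p^\wedge]$$
is injective.

Let $u\colon m\to\mathbb S$ send the genus 1 generator of $\pi_0m$ to $N\in\mathbb Z$. Its image in $[m,\mathbb S_p^\wedge]$ is $a_p\chi$, where $-2a_p=N$. Taking $p=2$ shows that $N$ is even. Injectivity then gives $u=-(N/2)\chi$.

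So $[m,\mathbb S]=\mathbb Z\cdot\chi$, and its elements are detected on $\pi_0$. Wahl's map has $N=2$, so it is the generator $-\chi$. ∎

From now on we identify $f$ with $\Omega^\infty(-\chi)$.

## 4. Proof of Theorem C

Let $E\to BSO(3)$ be the universal oriented $S^2$-bundle, and put $T=\Sigma^\infty BSO(3)$. The class $\mathrm{Eu}(E)-2$ vanishes at the base point, so it defines a map
$$\theta\colon T\to\mathbb S .$$
Subtracting the constant class $\alpha_{S^2}$ from $\alpha_E$ similarly gives $\sigma\colon T\to M$. By (3),
$$\theta=\chi\circ\sigma.\tag{6}$$

**Lemma 4.1.** *Every Brauer relation of a finite 2-group $G$ is an integral combination of elements*
$$\operatorname{Ind}_H^G\big(\chi^H(S^2)-2\big),$$
*where $H\le G$ acts on $S^2$ through a homomorphism $H\to SO(3)$.*

*Proof.* It suffices to treat the two types of relation in the Tornehave–Bouc theorem, since elements of the displayed form are preserved by inflation and induction.

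Let $k\ge2$ be a power of 2. Let
$$D=\langle a,b\mid a^2=b^2=(ab)^k=1\rangle$$
act on $S^2$ as the group of rotations preserving a regular equatorial $k$-gon. There are three non-free orbits, with stabilizers $H_1=\langle a\rangle$, $H_2=\langle b\rangle$ and $N=\langle ab\rangle$. The orbit space is a sphere, so the free cells contribute $(2-3)[D/1]$ to $\chi^D(S^2)$. Thus
$$\Theta_D:=\chi^D(S^2)-2=[D/H_1]+[D/H_2]+[D/N]-[D/1]-2[D/D].\tag{7}$$
For $k=2$, this is the negative of the first Tornehave–Bouc relation.

Now let $k\ge4$. The centre $Z$ has order 2, and $D/Z$ has the same presentation with $k/2$ in place of $k$. So
$$\operatorname{Inf}\Theta_{D/Z}=[D/H_1Z]+[D/H_2Z]+[D/N]-[D/Z]-2[D/D].$$
The group $V=H_2Z$ is a Klein four-group. Its two subgroups of order 2 other than $Z$ are conjugate in $D$, by $(ab)^{k/4}$. So
$$\operatorname{Ind}_V^D\Theta_V=2[D/H_2]+[D/Z]-[D/1]-2[D/H_2Z].$$
Subtracting both from (7) gives
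$$\Theta_D-\operatorname{Inf}\Theta_{D/Z}-\operatorname{Ind}_V^D\Theta_V=[D/H_1]-[D/H_2]-[D/H_1Z]+[D/H_2Z].$$
This is the second Tornehave–Bouc relation. ∎

In the rest of this section, a hat denotes 2-completion.

**Proposition 4.2.** *Let $X$ be $Q_0S^0$ or the classifying space of a finite group. Every element of the kernel of $\widehat{\mathbb S}^0(X)\to\widehat K^0(X)$ lies in the image of $\theta_*\colon\widehat T^0(X)\to\widehat{\mathbb S}^0(X)$.*

*Proof.* First let $X=BG$ with $G$ a 2-group. By (4) and flatness of $\mathbb Z_2$, the kernel is the $\mathbb Z_2$-span of the Brauer relations. By §2.3, the class $\chi^H(S^2)-2$ is the pullback of $\theta$ along $BH\to BSO(3)$, so it lies in the image of $\theta_*$. The map $\theta_*$ is $\mathbb Z_2$-linear and commutes with transfers. Lemma 4.1 now gives the result.

Next let $G$ be any finite group, with Sylow 2-subgroup $H$. The transfer shows that $\Sigma^\infty BH_+\to\Sigma^\infty BG_+$ has a section after 2-completion. So the result for $H$ implies the result for $G$.

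Finally let $X=Q_0S^0$. The Barratt–Priddy–Quillen map $B\Sigma_\infty\to Q_0S^0$ is a homology equivalence, hence a stable equivalence. We may therefore replace $X$ by $B\Sigma_\infty=\bigcup_nB\Sigma_n$. Write it as an increasing union of finite subcomplexes $X_k$.

Let $x$ lie in the kernel. Each $X_k$ is contained in some $B\Sigma_n$, so
$$Y_k=\{y\in\widehat T^0(X_k):\theta_*y=x|_{X_k}\}$$
is nonempty. The $Y_k$ are compact Hausdorff and the restriction maps are continuous, so $\lim Y_k$ is nonempty. By (5) for $\widehat T$, a point of this limit defines $y\in\widehat T^0(X)$. By (5) for $\widehat{\mathbb S}$, we have $\theta_*y=x$. ∎

*Proof of Theorem C.* Let $i\colon C\to Q_0S^0$ be the inclusion and $\mathrm{pr}\colon Q_0S^0\to C$ the projection. Let $u\colon\Sigma^\infty C\to\mathbb S$ be adjoint to $i$.

Since $\widetilde K^0(C)=0$, Proposition 4.2 applies to $\mathrm{pr}^*u$. Restricting the resulting lift along $i$ shows that $\Sigma^\infty C\xrightarrow{u}\mathbb S\to\widehat{\mathbb S}$ lifts to $\widehat T$.

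For any spectrum $Y$, multiplication by 2 is invertible on the fibre of $Y\to\widehat Y$. Also $\Sigma^\infty C[\frac12]=0$. Hence $[\Sigma^\infty C,Y]\cong[\Sigma^\infty C,\widehat Y]$. Applying this to $Y=T$ and $Y=\mathbb S$ gives
$$v\colon\Sigma^\infty C\to T\qquad\text{with}\qquad\theta v=u.$$
So $i$ factors through $\Omega^\infty T=Q(BSO(3))$, and $C$ is a homotopy retract of that space. By (6), the adjoint $s_C\colon C\to B\Gamma_\infty^+$ of $-\sigma v$ satisfies $fs_C\simeq i$.

The composite $f\circ\Omega^\infty(-\alpha_{S^2})$ is multiplication by 2, which is invertible on $W$. So there is $s_W\colon W\to B\Gamma_\infty^+$ such that $fs_W$ induces the inclusion $\pi_*W\subset\pi_*^s$. The loop sum $s=s_C+s_W\colon C\times W\to B\Gamma_\infty^+$ therefore satisfies
$$f_*s_*=\text{the inclusion }\ \pi_*C\oplus\pi_*W\subset\pi_*^s.\tag{8}$$

Thus $s$ followed by $B\Gamma_\infty^+\to C\times W$ is an equivalence. Precomposing $s$ with its inverse gives a section. The loop sum of this section and the fibre inclusion is a map $F\times C\times W\to B\Gamma_\infty^+$. It is an isomorphism on homotopy groups, because the long exact sequence of the fibration splits. ∎

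## 5. Proof of Theorem B

In this section $K$ and $KO$ are localized at 2. We may replace $f_*$ by $\chi_*\colon\pi_nM\to\pi_n^s$. By (1), for $x\in\pi_n^s$,
$$x\in\operatorname{im}\chi_*\iff\eta x\in\bar t_*(\pi_nP).\tag{9}$$

We need two lemmas. The first is classical; compare [Mu].

**Lemma 5.1.** *For $l\ge1$, the image of the complex $J$-homomorphism $\pi_{2l+1}U\to\pi^s_{2l+1}$ is contained in $\bar t_*(\pi_{2l}P)$.*

*Proof.* Let $X=(S^2)^l$. Let $\lambda\colon X\to\mathbb{CP}^\infty$ classify the tensor product of the $l$ Hopf bundles. The space $\Sigma(X_+)$ is equivalent to a wedge of spheres. Include its top sphere and apply $\Sigma\lambda_+$ to obtain $y\in\pi_{2l+1}\Sigma(\mathbb{CP}^\infty_+)$.

We have $\langle\operatorname{ch}\lambda^*L,[X]\rangle=\pm1$. By Bott periodicity, $R_*y$ therefore generates $\pi_{2l+1}U$.

The collapse map sends $y$ into $\pi_{2l+1}S^1=0$, so the stabilization of $y$ lies in $\pi_{2l}P$. The claim follows from (2). ∎

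**Lemma 5.2.**

1. *The groups $KO_*(P)$ and $KO_*(M)$ are torsion-free and concentrated in even degrees.*
2. *For even $n$, the group $\mathcal J_n(P)$ is torsion-free.*
3. *For odd $n$, we have $\mathcal J_n(P)\otimes\mathbb Z/2=0$.*

*Proof.* The spectrum $P$ has one cell in each dimension $2,4,6,\dots$, and $M$ has one in each dimension $-2,0,2,\dots$. In both, $Sq^2$ is nonzero on each generator of degree $2j$ with $j$ odd. So both have exhaustive filtrations whose quotients are even suspensions of the cone on $\eta$. Wood's equivalence $KO\wedge\operatorname{cone}(\eta)\simeq K$ gives part 1.

For even $n$, it follows that $\mathcal J_n(P)$ injects into $KO_n(P)$. This gives part 2.

Let $n$ be odd. By part 1, $\mathcal J_n(P)$ is the cokernel of $\psi^3-1$ on $KO_{n+1}(P)$. Realification $r\colon K_{n+1}(P)\to KO_{n+1}(P)$ is onto, since multiplication by $\eta$ embeds its cokernel in $KO_{n+2}(P)=0$. Also $r\psi^3=\psi^3r$ and $r\psi^{-1}=r$.

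It therefore suffices to show that the coinvariants of $K_{n+1}(P)/2$ under $\psi^3$ and $\psi^{-1}$ vanish. These operations fix the Bott class mod 2, so we may work with $K_0(P)/2$.

Associate to $u\in K_0(\mathbb{CP}^\infty)$ the function $w\mapsto\langle L^w,u\rangle$. The basis dual to the powers of $L-1$ gives the functions $\binom wj$. By Mahler's theorem, their reductions mod 2 form a basis of the locally constant functions $\mathbb Z_2\to\mathbb F_2$. This identifies $K_0(P)/2$ with the locally constant functions vanishing at 0.

For odd $k$ we have $\langle L^{kw},\psi^ku\rangle=\langle L^w,u\rangle$. Thus $\psi^k$ takes the indicator function $1_Y$ to $1_{kY}$.

Put $U_j=1+2^j\mathbb Z_2$. The functions $1_{aU_j}$, with $a\in\mathbb Z_2\setminus\{0\}$ and $j\ge1$, span $K_0(P)/2$. The numbers $-1$ and $3$ generate $(\mathbb Z/2^{j+1})^\times$, so we can choose $k=\pm3^c$ with $k\equiv1+2^j\pmod{2^{j+1}}$. Then $U_j=U_{j+1}\sqcup kU_{j+1}$, so
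$$1_{aU_j}=1_{aU_{j+1}}+\psi^k1_{aU_{j+1}}.$$
This is zero in the coinvariants, proving part 3. ∎

*Proof of Theorem B.* By (8), the summand $\pi_nC\oplus\pi_nW$ lifts homomorphically to $\pi_nM$. It remains to study $\pi_nJ$. For $n\ge2$ we have $\eta\cdot\pi_nJ\subset\pi_{n+1}J$, since multiplication by $\eta$ is composition with a map $S^{n+1}\to S^n$.

**Step 1: classes that lift.**

*Case $n\equiv0,2\pmod 8$.* The subgroup $\eta\cdot\pi_nJ$ lies in the image of the real $J$-homomorphism, by §2.5. In these degrees $\pi_{n+1}U\to\pi_{n+1}O$ is onto. Lemma 5.1 and (9) show that all of $\pi_nJ$ lifts. So $\chi_*$ is onto.

*Case $n\equiv1\pmod 8$, $n>1$.* The class $\eta\cdot\eta^2\rho$ lies in the image of $\pi_{n+1}O=0$. So $\eta^2\rho$ lifts by (9).

*Case $n\equiv3\pmod 8$.* Extend $\zeta\colon S^n\to J$ over the Moore space $X=S^n\cup_8e^{n+1}$. Let $z\colon\Sigma^\infty X\to\mathbb S$ be adjoint to $X\to J\to Q_0S^0$. Since $n\ge3$, the space $X$ is a double suspension. So multiplication by $\eta$ is realized by a map of spaces $\Sigma X\to X$.

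We have $[\Sigma X,J]=0$, because $\pi_{n+1}J=\pi_{n+2}J=0$. Hence $\eta z=0$. By (1), the map $(z,0)\colon\Sigma^\infty X\to\mathbb S\vee P$ lifts to $M$. Restricting to the bottom cell gives a lift of $\zeta$ killed by 8. So $\chi_*$ is split surjective.

*Case $n\equiv4,5,6\pmod 8$.* Here $\pi_nJ=0$, so $\chi_*$ is split surjective.

*Case $n\equiv7\pmod 8$.* The class $2\rho$ lifts, since $\chi\alpha_{S^2}=2$.

This proves part 1 and the surjectivity in part 2. It also shows that the image has index at most 2 when $n\equiv\pm1\pmod 8$.

**Step 2: the two obstructions.**

Let $n\equiv1\pmod 8$. The composite $d\chi_*$ factors through $KO_n(M)$, which is zero by Lemma 5.2. Since $d(\mu)\ne0$, Step 1 gives $\operatorname{im}\chi_*=\ker d$. This proves part 3.

Let $n=8k-1$. The operation $\psi^3-1$ is injective on $\pi_{8k}KO$ and zero on $\pi_{8k+1}KO$. Hence $\pi_{8k}\mathcal J=\mathbb Z/2$, generated by $\partial(\eta b)=\eta\,\partial b$. By Lemma 5.2(3), the homomorphism
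$$\bar t_*\colon\mathcal J_n(P)\to\pi_{n+1}\mathcal J=\mathbb Z/2$$
is zero.

If $x\in\operatorname{im}\chi_*$, then (9) gives $\eta\,h_*x=0$. So $h_*x$ is an even multiple of the generator $\partial b$, that is, $e_{\mathbb R}(x)\in2\operatorname{im}e_{\mathbb R}$. This condition defines a subgroup of index 2, which equals the image by Step 1. This proves part 4.

**Step 3: failure of splitting.**

As $\pi_n^s$ is finite, it suffices to find an element with no lift of finite order.

Let $n\equiv2\pmod 8$. The composite $d\chi_*$ factors through the torsion-free group $KO_n(M)$, so it kills torsion. Since $d(\eta\mu)\ne0$, the class $\eta\mu$ has no lift of finite order.

Let $n=8k$, and suppose $\eta\rho$ has a lift $z$ of finite order. Write $\omega_*z=(\eta\rho,y)$. Then $y$ is torsion and $\bar t_*y=\eta^2\rho$. Lemma 5.2(2) gives $h_*y=0$, and hence $h_*(\eta^2\rho)=0$.

However, $h_*(\eta^2\rho)=\partial(\eta^2b)$. This is nonzero because $\psi^3-1$ vanishes on $\pi_{8k+2}KO$. The contradiction completes part 2. ∎

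## 6. Proof of Theorem D

All homology and cohomology in this section has coefficients in $\mathbb F_2$. Put
$$\mathcal H=H_*(Q_0S^0),\qquad\mathcal B=f_*H_*(B\Gamma_\infty^+),\qquad\mathcal A=\mathcal H/(\mathcal B_{>0}).$$
These are connected commutative and cocommutative Hopf algebras of finite type.

A finite $G$-set $Y$ determines a map $\phi_Y\colon BG\to QS^0$. For $G=Y=\mathbb Z/2$, it sends the generator $z_s\in H_s(B\mathbb Z/2)$ to $q_s=Q^s[1]$. Put $x_s=q_s*[-2]\in\mathcal H$.

We use two standard facts about Dyer–Lashof operations. First, $H_*(QS^0)$ is generated as an algebra by $[\pm1]$ and the classes $Q^{i_1}\cdots Q^{i_l}q_s$, with $l\ge0$ and $s\ge1$ [CLM, Chapter I].

Second, for $V=(\mathbb Z/2)^2$ acting on itself,
$$(\phi_V)_*(z_r\otimes z_s)=\sum_{0\le k\le s/2}\binom{s-k}{k}Q^{r+k}q_{s-k}.\tag{10}$$
This is the formula for the diagonal map into the quadratic construction [Ma1, Proposition 9.1], applied to $V\subset\Sigma_2\wr\Sigma_2$.

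**Lemma 6.1.** *The algebra $\mathcal A$ is generated by the images of $x_1,x_2,\dots$, and these images have square zero.*

*Proof.* Multiplication by 2 on $Q_0S^0$ factors through $f$. It sends $x_{2s}$ to $\sum_jx_jx_{2s-j}=x_s^2$. So $x_s^2\in\mathcal B$, which proves the second assertion.

Let $I$ be the augmentation ideal of $H_*(QS^0)=\mathbb F_2[\mathbb Z]\otimes\mathcal H$, and put $\mathcal Q=(I/I^2)_{>0}$. Translation between components acts trivially on $\mathcal Q$, and $\mathcal Q$ is the module of indecomposables of $\mathcal H$. By the Cartan formula, the Dyer–Lashof operations act on $\mathcal Q$.

Let $\mathcal L\subset\mathcal Q$ be the span of the $q_s$ with $s\ge1$. Let $\mathcal N\subset\mathcal Q$ be the image of $H_{>0}(\Omega^\infty M)$ under $\Omega^\infty\chi$. By translation invariance, $\mathcal N$ is also the image of $\mathcal B_{>0}$. It is closed under Dyer–Lashof operations. We must prove that $\mathcal Q=\mathcal L+\mathcal N$.

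For connected $X$, the homomorphism $H_{>0}(X)\to\mathcal Q$ induced by a map $X\to QS^0$ is additive under loop sum of maps. By (7),
$$[V/1]=\sum_{|H|=2}[V/H]-\chi^V(S^2)\quad\text{in }A(V).$$
Each $\phi_{V/H}$ factors through $\phi_{\mathbb Z/2}$, so its image in $\mathcal Q$ lies in $\mathcal L$. By §2.3, the map associated with $\chi^V(S^2)$ factors through $\Omega^\infty\chi$, so its image lies in $\mathcal N$. Hence the image of $\phi_V$ lies in $\mathcal L+\mathcal N$.

For $s\ge1$, the right side of (10) is $Q^rq_s$ plus terms $Q^{r'}q_{s'}$ with $1\le s'<s$. Induction on $s$ gives $Q^rq_s\in\mathcal L+\mathcal N$ for all $r$.

So $\mathcal L+\mathcal N$ is closed under Dyer–Lashof operations. It contains every $q_s$ with $s\geq 1$, and therefore equals $\mathcal Q$. ∎

*Proof of Theorem D.* Put $\mathfrak a=(w_1,w_3,\dots)\subset\mathcal H^*$. The action of $\Gamma_{g,1}$ on $H_1(F_{2g};\mathbb R)$ is symplectic. The associated vector bundle therefore admits a complex structure, so its odd Stiefel–Whitney classes vanish. Hence $\mathfrak a\subset\ker f^*$.

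The $w_i$ are algebraically independent in $\mathcal H^*$. Indeed, on the subgroup $(\mathbb Z/2)^n\subset\mathrm{Aut}(F_n)$ that inverts generators, they restrict to the elementary symmetric polynomials.

Let $\nu_j\in\mathcal H^*$ be the $j$th Newton polynomial in the $w_i$. It is primitive, because $H_1(-;\mathbb R)$ takes free products to direct sums.

Let $j$ be odd. Every monomial of odd degree contains an odd $w_i$, so $\nu_j\in\mathfrak a$. Thus $\nu_j$ vanishes on $\mathcal B_{>0}$. Being primitive, it also vanishes on decomposables, so it lies in the sub-Hopf algebra $\mathcal A^*\subset\mathcal H^*$. Moreover, $\nu_j$ is $w_j$ plus a polynomial in lower $w_i$. So we have a polynomial subalgebra
$$\mathbb F_2[\nu_1,\nu_3,\nu_5,\dots]\subset\mathcal A^*.$$

Write $p(-)$ for Poincaré series in a variable $\tau$. This inclusion and Lemma 6.1 give the coefficientwise inequalities
$$\prod_{j\text{ odd}}\frac1{1-\tau^j}\ \le\ p(\mathcal A)\ \le\ \prod_{s\ge1}(1+\tau^s).$$
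The outer terms are equal by Euler's identity. Therefore $\mathcal A^*=\mathbb F_2[\nu_1,\nu_3,\dots]$.

A connected Hopf algebra is free over each sub-Hopf algebra [MM, Theorem 4.4]. Apply this to $\mathcal A^*\subset\mathcal H^*$ and to $\mathcal B\subset\mathcal H$ to obtain
$$p\big(\mathcal H^*/(\nu_1,\nu_3,\dots)\big)=\frac{p(\mathcal H)}{p(\mathcal A)}=p(\mathcal B)=p(\mathcal H^*/\ker f^*).$$
Since $(\nu_1,\nu_3,\dots)\subset\mathfrak a\subset\ker f^*$, these three ideals are equal. ∎
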